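\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PAR}{\operatorname{PAR}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\mSig}{\boldsymbol{\Sigma}}

\begin{document}
\title{Exact Transmit Covariance Synthesis With Peak Power Governed by Local Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much peak power a multi-antenna signal needs in order to have exactly a prescribed, possibly singular, covariance matrix. Existing guarantees grow either with the logarithm of the number of antennas or linearly with the largest eigenvalue of the correlation matrix. In this paper we show that a local quantity suffices. Let $\kappa_m$ be the sum of the squared correlations of antenna $m$ with all antennas. Every covariance can be realized with a peak-to-average ratio of $(1+o(1))\ln\max_m\kappa_m$ for complex signals, and twice that for real ones, whatever the size of the array. The leading constants are optimal, and no size-independent bound holds if the squares are replaced by a higher power. For general quadratic constraints we obtain the same logarithmic law in terms of a spectral parameter, together with a rate close to that of Gaussian signaling on every linear Gaussian channel.
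\end{abstract}

\section{Introduction}
Many transmitter designs in MIMO radar and massive MIMO proceed in two steps. A covariance matrix is first optimized, since it determines the beampattern, the interference and the Gaussian rate. A signal having this covariance must then be produced \cite{fuhrmann,stoica}. Gaussian signals are unbounded, whereas amplifiers are not. Clipping restores the peak limit, but it alters the covariance and may radiate into the directions where nulls were placed.

Available techniques include alternating minimization \cite{stoica} and memoryless maps of Gaussian vectors \cite{ahmed}. They do not guarantee an exact match for every target. It is therefore natural to ask which peak-to-average ratio (PAR) is always sufficient, and which feature of the covariance governs it.

Two earlier results bear on this question. The rounding theorem of Nemirovski, Roos and Terlaky \cite{nrt} gives a PAR of order $\ln M$ for $M$ constraints. This order cannot be improved in terms of $M$ alone; see also \cite{cw,ammn}. The theorem of Ball and Prodromou \cite{bp} on sections of the cube gives a PAR no larger than the top eigenvalue of the correlation matrix. The first bound diverges with the size of the system. The second does not involve the size, but it is poor for strongly beamformed signals. These are the best general guarantees known to us.

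In this paper we obtain a bound that is both logarithmic and free of $M$, and we prove that it is asymptotically exact. Our contributions are as follows:
\begin{itemize}
\item We show that the peak needed at an antenna is at most logarithmic in the squared $\ell^2$ norm of its own row of the correlation matrix (Theorem~\ref{th:local}). This quantity never exceeds $M$ or the top eigenvalue.
\item We prove a converse with the same leading constant, and show that $\ell^2$ cannot be replaced by $\ell^q$ for any $q>2$ (Theorem~\ref{th:conv}).
\item For quadratic constraints of arbitrary rank, we replace the number of constraints in the bound of \cite{nrt} by a spectral measure of their overlap. The signal we construct also nearly attains the Gaussian rate (Theorem~\ref{th:quad}).
\end{itemize}

Section~\ref{sec:model} gives the model. Sections~\ref{sec:nrt} and \ref{sec:bp} recall the two earlier bounds. Section~\ref{sec:main} presents the local bound and its converse, and Section~\ref{sec:quad} treats general quadratic constraints. Section~\ref{sec:num} evaluates the bound and Section~\ref{sec:concl} concludes.

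We use the following notation. The field $\F$ is $\mathbb R$, with $\beta=1$, or $\mathbb C$, with $\beta=2$. Vectors and matrices are in boldface, $(\cdot)^H$ is the conjugate transpose, and $\preceq$ is the semidefinite order. The Euclidean and spectral norms are written $\|\cdot\|$, and the Frobenius norm $\|\cdot\|_F$. Projectors are orthogonal, and $(a)_+=\max(a,0)$. A standard Brownian motion $\m w$ in $\F^r$ has $\E\,\m w_s\m w_s^H=s\m I$ and is circularly symmetric if $\F=\mathbb C$.

\section{Signal and Constraint Models}\label{sec:model}
The transmitted vector is $\m x\in\F^M$. We call its coordinates antennas, although they may also be space-time samples. After deleting silent antennas and rescaling the others, the target covariance is a matrix $\m R\succeq0$ with unit diagonal. A \emph{realization} of $\m R$ is a zero-mean random vector with $\E\,\m x\m x^H=\m R$. We let $\PAR(\m R)$ be the infimum of those $t$ for which some realization satisfies $\max_m|x_m|^2\le t$ almost surely.

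The \emph{local correlation} of antenna $m$ is
\begin{equation}
\kappa_m\triangleq\sum_{l=1}^M|R_{ml}|^2 .
\end{equation}
Since $\kappa_m=(\m R^2)_{mm}$, we have $1\le\kappa_m\le\|\m R\|\le M$. Our object of study is
\begin{equation}
\mathcal P(\kappa)\triangleq\sup\{\PAR(\m R):\ \max_m\kappa_m\le\kappa\},
\end{equation}
where $\m R$ ranges over matrices of all sizes.

Write $\m R=\m V\m V^H$, where $\m V\in\F^{M\times r}$ has full column rank and unit-norm rows $\m v_m^H$. A realization lies in the range of $\m V$ almost surely. The realizations are therefore exactly the vectors
\begin{equation}\label{eq:white}
\m x=\m V\m z,\qquad \E\,\m z=0,\quad\E\,\m z\m z^H=\m I_r .
\end{equation}
We use a dual formulation of the same kind as in \cite{bp}.

\begin{lemma}\label{lem:dual}
Let $\mathcal K\subset\F^r$ be nonempty and compact, with $\mathcal K=-\mathcal K$. Suppose that for every Hermitian $\m G$,
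\begin{equation}\label{eq:dual}
\max_{\m z\in\mathcal K}\m z^H\m G\m z\ge\tr\m G .
\end{equation}
Then some zero-mean random vector $\m z\in\mathcal K$ has covariance $\m I_r$. It can be chosen to take at most $r^2+1$ values up to sign.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:dual}.\end{IEEEproof}

\section{Randomized Rounding}\label{sec:nrt}
We briefly recall the result of \cite{nrt} for $\F=\mathbb R$. Consider the maximization of a quadratic form over a bounded intersection of $K$ centered ellipsoids or elliptic cylinders. Its semidefinite relaxation exceeds the optimum by a factor of at most $2\ln(2K\mu)$, where $\mu$ is the smaller of $K$ and the largest constraint rank.

For the constraints $|\m v_m^H\m z|^2\le1$, the identity matrix is feasible in the relaxation. Lemma~\ref{lem:dual} then gives
\begin{equation}\label{eq:nrt}
\PAR(\m R)\le2\ln(2M).
\end{equation}
The dependence on $M$ comes from a union bound, which charges for all constraints whether or not they interact.

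\section{Sections of the Cube}\label{sec:bp}
A different bound, also for $\F=\mathbb R$, follows from \cite{bp}. It is shown there that every central section of $[-1,1]^n$ carries a probability measure whose second moment dominates the identity of the section.

We have $\sum_m\m v_m\m v_m^H\preceq\|\m R\|\,\m I$, and this survives restriction to a subspace. Restrict to the positive eigenspace of $\m G$ and add vectors to reach equality. The result of \cite{bp} then gives (\ref{eq:dual}), and hence
\begin{equation}\label{eq:bp}
\PAR(\m R)\le\|\m R\| .
\end{equation}

\section{Synthesis Based on Local Correlation}\label{sec:main}
Neither (\ref{eq:nrt}) nor (\ref{eq:bp}) shows that $\mathcal P(\kappa)$ is finite, because $\|\m R\|$ may be of order $\sqrt M$ while every $\kappa_m\le2$. Instead of requiring that no antenna reaches its limit, we let a few antennas reach it and hold them there.

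\subsection{A walk along the eigenvectors}
Fix $0<\epsilon<1$ and set
\begin{equation}\label{eq:tm}
T=\frac1{1-\epsilon},\quad L_m=\ln\frac{8\kappa_m}{\epsilon},\quad t_m=\frac{2}{\beta}\,TL_m .
\end{equation}
The set $\mathcal K=\{\m z:|\m v_m^H\m z|^2\le t_m\ \forall m\}$ is symmetric, and it is compact because $\m V$ has full column rank.

Let $\m G$ be Hermitian, with positive eigenvalues $g_1\ge\dots\ge g_p$ and corresponding orthonormal eigenvectors $\m u_1,\dots,\m u_p$. If $p=0$, then $\m z=0$ satisfies (\ref{eq:dual}), so assume $p\ge1$. Let $\m P_j$ project onto the span of $\m u_1,\dots,\m u_j$, with $\m P_0=0$. We group the eigenvectors into dyadic blocks:
\begin{equation}
j_{-1}=0,\quad j_i=\min(2^i,p),\quad \m F_i=\m P_{j_i}-\m P_{j_{i-1}} .
\end{equation}

\begin{algorithm}
\caption{Blockwise walk with freezing}\label{alg}
\begin{algorithmic}[1]
\STATE Start from $\m z=0$. Antenna $m$ becomes \emph{frozen} the first time that $|\m v_m^H\m z|^2=t_m$.
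\STATE For $i=0,\dots,\lceil\log_2p\rceil$, run $d\m z=\mPi\,d\m w$ for a time $T$. Here $\m w$ is a standard Brownian motion, and $\mPi$ projects onto the vectors in the range of $\m F_i$ that are orthogonal to $\m v_m$ for every currently frozen $m$.
\STATE Return $\m z$.
\end{algorithmic}
\end{algorithm}

The projector $\mPi$ in Algorithm~\ref{alg} changes finitely often, so the process is well defined. Its paths are continuous and frozen antennas keep their values. Hence it stays in $\mathcal K$.

Each stage is the continuous-time form of the edge walk of Lovett and Meka \cite{lm}, which followed the work of Bansal \cite{bansal}. That walk bounds the total energy from below. Here we need a lower bound in all leading eigenspaces at once, and this is the purpose of the blocks.

\subsection{Performance of the proposed scheme}
\begin{theorem}\label{th:local}
For every $\m R$ and every $0<\epsilon<1$, there is a finitely supported realization of $\m R$ such that
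\begin{equation}\label{eq:main}
|x_m|^2\le\frac{2}{\beta(1-\epsilon)}\ln\frac{8\kappa_m}{\epsilon},\qquad m=1,\dots,M .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof has three parts. We first show that few of the $\m v_m$ can be close to a low-dimensional subspace. This is an instance of Selberg's form of Bessel's inequality.

\begin{lemma}\label{lem:selberg}
For every projector $\m P$ of rank $j$,
\begin{equation}
\sum_{m=1}^M\frac{\|\m P\m v_m\|^4}{\kappa_m}\le j .
\end{equation}
\end{lemma}
\emph{Proof:} See Appendix~\ref{app:selberg}.

It follows that few antennas are frozen in the early stages.

\begin{lemma}\label{lem:frozen}
The number $N_i$ of antennas frozen by the end of stage $i$ satisfies $\E N_i\le\epsilon j_i/4$.
\end{lemma}
\emph{Proof:} See Appendix~\ref{app:frozen}.

Finally we bound the energy of the output. Fix $j\le p$, and let $i$ satisfy $j_{i-1}<j\le j_i$. During stage $l$, the matrix $\m F_l-\mPi$ is a projector of rank at most $N_l$. Therefore
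\begin{equation}
\tr(\m P_j\mPi)\ge\tr(\m P_j\m F_l)-N_l .
\end{equation}
Also $\sum_{l\le i}\tr(\m P_j\m F_l)=j$ and $\sum_{l\le i}j_l<2^{i+1}\le4j$. The It\^o isometry and Lemma~\ref{lem:frozen} give
\begin{align}
\E\|\m P_j\m z\|^2&=\E\int\tr(\m P_j\mPi)\,ds\nonumber\\
&\ge T\Big(j-\sum_{l\le i}\E N_l\Big)\ge T(1-\epsilon)j=j .
\end{align}
The output lies in the range of $\m P_p$. With $g_{p+1}\triangleq0$, summation by parts yields
\begin{align}
\E\,\m z^H\m G\m z&=\sum_{j=1}^p(g_j-g_{j+1})\,\E\|\m P_j\m z\|^2\nonumber\\
&\ge\sum_{j=1}^pg_j\ge\tr\m G .
\end{align}
Thus (\ref{eq:dual}) holds for every $\m G$. Lemma~\ref{lem:dual} and (\ref{eq:white}) complete the proof.
\end{IEEEproof}

The bound (\ref{eq:main}) involves only row $m$ of $\m R$. A strongly correlated subarray therefore costs no headroom at antennas that are weakly coupled to it. No lower bound on the eigenvalues is assumed, and every null of $\m R$ is respected by every sample.

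\subsection{Optimality of the bound}
\begin{theorem}\label{th:conv}
(i) As $\kappa\to\infty$,
\begin{equation}\label{eq:law}
\mathcal P(\kappa)=\frac2\beta\ln\kappa+O(\ln\ln\kappa).
\end{equation}
(ii) For all $q>2$, $\eta>0$ and $t>0$, there is an $\m R$ with $\max_m\sum_{l\ne m}|R_{ml}|^q\le\eta$ and $\PAR(\m R)\ge t$.
\end{theorem}
\begin{IEEEproof}
The upper bound in (i) is (\ref{eq:main}) with $\epsilon=1/\ln(8\kappa)$. The lower bounds rest on a standard random covering argument.

\begin{lemma}\label{lem:cover}
Let $\tau>2$, let $r\ge\tau^2$ be an integer, and put $M_0=\lceil3re^{\tau+1}\ln(3r)\rceil$. There are unit vectors $\m v_1,\dots,\m v_{M_0}\in\mathbb C^r$ such that
\begin{align}
\max_m|\m v_m^H\m z|^2&\ge\frac{\tau-2}{r}\|\m z\|^2&&\text{for all }\m z,\label{eq:cover}\\
|\m v_m^H\m v_l|^2&\le\frac{2\ln M_0}{r-1}&&\text{for }m\ne l.\label{eq:coh}
\end{align}
\end{lemma}
\emph{Proof:} See Appendix~\ref{app:cover}.

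Let $\m R$ be the Gram matrix of these vectors, which span $\mathbb C^r$ by (\ref{eq:cover}). Every realization has the form (\ref{eq:white}), with $\E\|\m z\|^2=r$. Hence $\E\max_m|x_m|^2\ge\tau-2$, and $\PAR(\m R)\ge\tau-2$.

For the real case, identify $\mathbb C^r$ with $\mathbb R^{2r}$. Given an integer $n\ge2$, use the $nM_0$ vectors $e^{\mathrm i\pi l/n}\m v_m$ with $0\le l<n$. For each $\m z$ and $m$, one of these has real inner product with $\m z$ of modulus at least $\cos(\frac{\pi}{2n})|\m v_m^H\m z|$. Now $\E\|\m z\|^2=2r$, so their Gram matrix satisfies
\begin{equation}\label{eq:real}
\PAR(\m R)\ge2(\tau-2)\cos^2\frac{\pi}{2n}.
\end{equation}

For (i), take $\tau=\ln\kappa-5\ln\ln\kappa$ and $n=r=\lceil\tau^2\rceil$. The number of antennas is at most $rM_0=O(\tau^4e^\tau\ln\tau)$, which is below $\kappa$ for large $\kappa$. So $\kappa_m\le\|\m R\|\le\kappa$, while $\PAR(\m R)\ge2\tau/\beta-O(1)$.

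For (ii), take $\tau=t+2$ and $n=2$, so that $\PAR(\m R)\ge t$ over both fields. The vectors $\m v_m$ and $\mathrm i\m v_m$ are orthogonal in $\mathbb R^{2r}$. By (\ref{eq:coh}),
\begin{equation}
\sum_{l\ne m}|R_{ml}|^q\le2M_0\Big(\frac{2\ln M_0}{r-1}\Big)^{q/2}.
\end{equation}
This tends to zero as $r\to\infty$, since $M_0=O(r\ln r)$ and $q>2$.
\end{IEEEproof}

\section{Generalization to Quadratic Constraints}\label{sec:quad}
Limits on the power of a subarray, or on the interference at a multi-antenna receiver, are quadratic constraints of higher rank. Moreover, Theorem~\ref{th:local} says nothing about the information that the signal can carry. We address both points by replacing the walk with a smooth taper of a Gaussian density.

Let $\m A_1,\dots,\m A_K\succeq0$ be normalized so that $\tr(\m A_k\m R)\le1$. Let $\rho\ge1$ satisfy
\begin{equation}
\sum_{k=1}^K\m V^H\m A_k\m V\preceq\rho\,\m I .
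\end{equation}
One can always take $\rho=K$. For per-antenna constraints one can take $\rho=\|\m R\|$.

\begin{theorem}\label{th:quad}
Let $0<\epsilon<1$, $\ell=\ln(6\rho\,\epsilon^{-1-\beta/2})$ and
\begin{equation}\label{eq:tquad}
t=\frac{2\,(\ell+\ln(1+2\ell))}{\beta(1-\epsilon)^2}.
\end{equation}
There is a realization of $\m R$ with $\m x^H\m A_k\m x\le t$ almost surely for all $k$. For every channel matrix $\m H$ and independent standard Gaussian noise $\m n$, the same realization satisfies
\begin{equation}\label{eq:rate}
I(\m x;\m H\m x+\m n)\ge\frac\beta2\ln\det\Big(\m I+\frac{\m H\m R\m H^H}{1+\epsilon}\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\m y\in\mathbb R^{\beta r}$ be $\sqrt\beta$ times the vector of real coordinates of $\m z$. Then $\m x^H\m A_k\m x=\m y^T\m C_k\m y$, where $\m C_k\succeq0$ and
\begin{equation}\label{eq:C}
\tr\m C_k\le1,\quad\|\m C_k\|\le\frac1\beta,\quad\sum_k\m C_k\preceq\frac\rho\beta\,\m I .
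\end{equation}
If $\m y$ has zero mean and identity covariance, then (\ref{eq:white}) holds. Put
\begin{equation}
a=\frac\beta2(1-\epsilon)^2,\quad L=at,\quad u_k(\m y)=e^{a\m y^T\m C_k\m y-L}.
\end{equation}
For $\m S$ in $\mathcal S=\{\m S:0\preceq\m S\preceq\epsilon\m I\}$, consider the even density
\begin{equation}\label{eq:f}
f_{\m S}(\m y)\propto e^{-\frac12\m y^T(\m I-\m S)\m y}\prod_{k=1}^K\big(1-u_k(\m y)\big)_+^3 .
\end{equation}
It vanishes wherever a constraint is violated. Denote its covariance by $\mSig_{\m S}$ and its Fisher information matrix by $\m J_{\m S}$.

\begin{lemma}\label{lem:fisher}
For every $\m S\in\mathcal S$,
\begin{equation}
\m I-\m S\preceq\mSig_{\m S}^{-1}\preceq\m J_{\m S}\preceq(1+\epsilon)\m I-\m S .
\end{equation}
\end{lemma}
\emph{Proof:} See Appendix~\ref{app:fisher}.

By this lemma, the map $\m S\mapsto\mSig_{\m S}^{-1}-\m I+\m S$ sends the compact convex set $\mathcal S$ into itself. It is continuous by dominated convergence. Brouwer's theorem gives a fixed point, at which $\mSig_{\m S}=\m I$ and $\m J_{\m S}\preceq(1+\epsilon)\m I$. This proves the first claim.

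For the rate we use two known inequalities. If $\m B$ has full row rank, then $\m J(\m B\m s)^{-1}\succeq\m B\,\m J(\m s)^{-1}\m B^T$ \cite{zamir}. Also, the differential entropy satisfies $h(\m s)\ge\frac12\ln\det(2\pi e\,\m J(\m s)^{-1})$, which is the affine-invariant form of the entropy isoperimetric inequality \cite{dct}.

In real coordinates scaled by $\sqrt\beta$, the channel output is $\m D\m y+\m n'$. Here $\m D$ represents $\m H\m V$, and $\m n'$ is standard real Gaussian. Apply the first inequality with $\m s=(\m y,\m n')$ and $\m B=[\m D\ \ \m I]$, and the second to the output. Subtracting $h(\m n')$ gives the lower bound $\frac12\ln\det(\m I+\m D\m D^T/(1+\epsilon))$, which is (\ref{eq:rate}).
\end{IEEEproof}

For large $\rho$, the choice $\epsilon=1/\ln\rho$ gives $t=\frac2\beta\ln\rho+O(\ln\ln\rho)$. The examples for Theorem~\ref{th:conv}(i) have $\|\m R\|\le\kappa$, so this leading constant is optimal as well.

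\begin{remark}[Semidefinite relaxation]
Let $\m R$ be feasible for the relaxation of $\max\m x^H\m G\m x$ subject to $\m x^H\m A_k\m x\le1$, where $\m G$ may be indefinite. The proof of Theorem~\ref{th:quad} does not use the unit diagonal of $\m R$. Some value of $\m x/\sqrt t$ is therefore feasible and has objective at least $\tr(\m G\m R)/t$. Compared with \cite{nrt}, the loss depends on $\rho$ alone, and not on the number or the ranks of the constraints.
\end{remark}

\section{Numerical Example}\label{sec:num}
Consider an oversampled multicarrier transmitter that sends equal-power streams on orthonormal precoders. Assume that all space-time samples have the same average power. Then $\m R$ is a multiple of a projector, and every $\kappa_m$ equals $\kappa=M/r$. This is the number of antennas per stream times the oversampling factor, regardless of the number of subcarriers and symbols.

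For complex signals and $\epsilon=1/8$, the bound (\ref{eq:main}) is $\frac87\ln(64\kappa)$. The following values are evaluations of this formula, not simulations.
\begin{center}
\begin{tabular}{c|cccc}
$\kappa$&8&32&128&1024\\\hline
PAR bound&7.2&8.8&10.3&12.7
\end{tabular}
\end{center}
The constants have not been optimized. For small $M$ or small $\|\m R\|$, the earlier bounds can be numerically better.

\section{Conclusions}\label{sec:concl}
We showed that the worst-case peak power needed to realize a covariance exactly is $\frac2\beta\ln\kappa$ to leading order, where $\kappa$ is the largest local correlation. The size of the array plays no role, and row norms weaker than $\ell^2$ give no such bound. A spectral version holds for arbitrary quadratic constraints and nearly preserves the Gaussian rate. We have not determined the second-order term in (\ref{eq:law}). The realizations come from a separation or fixed-point argument, and we make no claim about the cost of computing them.

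\appendices
\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}
The convex hull $\mathcal C$ of $\{\m z\m z^H:\m z\in\mathcal K\}$ is compact. If $\m I\notin\mathcal C$, a separating hyperplane gives a Hermitian $\m G$ that violates (\ref{eq:dual}). So $\m I\in\mathcal C$. The Hermitian matrices form a real space of dimension at most $r^2$. By Carath\'eodory's theorem, $\m I$ is a mixture of at most $r^2+1$ matrices $\m z\m z^H$. An independent random sign makes the mean zero.

\section{Proof of Lemma \ref{lem:selberg}}\label{app:selberg}
Put $c_m=\|\m P\m v_m\|^2/\kappa_m$ and $\m Y=\sum_mc_m\m v_m\m v_m^H$. The sum to be bounded is $s=\sum_m\kappa_mc_m^2=\tr(\m P\m Y)$. Since $c_mc_l\le(c_m^2+c_l^2)/2$,
\begin{equation}
\|\m Y\|_F^2=\sum_{m,l}c_mc_l|R_{ml}|^2\le s .
\end{equation}
Thus $s\le\|\m P\|_F\|\m Y\|_F\le\sqrt{js}$, which gives $s\le j$.

\section{Proof of Lemma \ref{lem:frozen}}\label{app:frozen}
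Let $\sigma_m=\|\m P_{j_i}\m v_m\|^2\le1$. The process $\m v_m^H\m z$ is a continuous martingale, and it is conformal when $\F=\mathbb C$. It is therefore a standard scalar Brownian motion $b$ run with the clock $\int\|\mPi\m v_m\|^2ds$ \cite[Ch.~V]{ry}. By the end of stage $i$, this clock is at most
\begin{equation}
T\sum_{l\le i}\|\m F_l\m v_m\|^2=T\sigma_m .
\end{equation}
If $\sigma_m=0$, antenna $m$ is not frozen. Otherwise, L\'evy's maximal inequality bounds the probability that it is frozen by
\begin{align}
\Pr\Big\{\sup_{s\le T\sigma_m}|b_s|^2\ge t_m\Big\}&\le2\Pr\{|b_{T\sigma_m}|^2\ge t_m\}\nonumber\\
&\le2e^{-L_m/\sigma_m}.
\end{align}
Since $L_m>2$ and $1/\sigma-1\ge\ln(1/\sigma)$,
\begin{equation}
2e^{-L_m/\sigma_m}\le2\sigma_m^2e^{-L_m}=\frac{\epsilon\,\sigma_m^2}{4\kappa_m}.
\end{equation}
Summing over $m$ and applying Lemma~\ref{lem:selberg} to $\m P_{j_i}$ proves the claim.

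\section{Proof of Lemma \ref{lem:cover}}\label{app:cover}
Draw the $\m v_m$ independently and uniformly from the unit sphere of $\mathbb C^r$. For a fixed unit vector $\m z$ and $s\ge0$,
\begin{equation}\label{eq:cap}
\Pr\{|\m v_m^H\m z|^2\ge s\}=(1-s)_+^{r-1}.
\end{equation}
We have $\ln(1-s)\ge-s-s^2$ on $[0,\frac12]$, and $\tau/r\le1/\tau<\frac12$. So (\ref{eq:cap}) is at least $e^{-\tau-1}$ at $s=\tau/r$.

Take a $1/r$-net of the sphere with at most $(3r)^{2r}$ points. The probability that some net point has $|\m v_m^H\m z|^2<\tau/r$ for all $m$ is at most
\begin{equation}
(3r)^{2r}\exp(-M_0e^{-\tau-1})\le(3r)^{-r}<\tfrac12 .
\end{equation}
Outside this event, every unit $\m z$ satisfies
\begin{equation}
\sqrt r\,\max_m|\m v_m^H\m z|\ge\sqrt\tau-1/\sqrt r .
\end{equation}
The square of the right side is at least $\tau-2$, which gives (\ref{eq:cover}).

By (\ref{eq:cap}), a given pair violates (\ref{eq:coh}) with probability at most $M_0^{-2}$. There are fewer than $M_0^2/2$ pairs. Both properties therefore hold with positive probability.

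\section{Proof of Lemma \ref{lem:fisher}}\label{app:fisher}
We use Harg\'e's inequality \cite{harge}. Let $\gamma$ be a centered Gaussian measure, and let the probability measure $\nu$ have an even log-concave density with respect to $\gamma$. Then $\E_\nu\phi\le\E_\gamma\phi$ for every convex $\phi$.

Take $\gamma=\mathcal N(0,(\m I-\m S)^{-1})$. Each $u_k$ is even and convex, so $(1-u_k)_+^3$ is even and log-concave. Applying Harg\'e's inequality to squares of linear forms gives $\mSig_{\m S}\preceq(\m I-\m S)^{-1}$. This is the first inequality of the lemma. The second is the Cram\'er--Rao inequality. We prove the third in three steps.

\emph{1) The Gaussian mean of $u_k$.} Let $\mu_i$ be the eigenvalues of $(\m I-\m S)^{-1/2}\m C_k(\m I-\m S)^{-1/2}$, and put $\theta_i=\beta(1-\epsilon)\mu_i$. By (\ref{eq:C}), $0\le\theta_i\le1$ and $\sum_i\theta_i\le\beta$. Convexity of $\theta\mapsto\epsilon^\theta$ gives
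\begin{equation}
1-2a\mu_i=1-(1-\epsilon)\theta_i\ge\epsilon^{\theta_i}.
\end{equation}
Since $L=\ell+\ln(1+2\ell)$,
\begin{align}
\E_\gamma u_k&=e^{-L}\prod_i(1-2a\mu_i)^{-1/2}\nonumber\\
&\le e^{-L}\epsilon^{-\beta/2}=\frac{\epsilon}{6\rho(1+2\ell)}\triangleq\delta .
\end{align}
As $\ell\ge\ln6$, we have $\ln(1+2\ell)\le\ell$. Hence $L\le2\ell$, and
\begin{equation}\label{eq:delta}
6\rho(1+L)\delta\le\epsilon .
\end{equation}

\emph{2) The curvature of one factor.} Write $q=\m y^T\m C_k\m y$ and $\psi(q)=-3\ln(1-e^{aq-L})$ for $q<t$. By the Cauchy--Schwarz inequality, $\m C_k\m y\m y^T\m C_k\preceq q\,\m C_k$. Thus $\nabla^2_{\m y}\psi\preceq h_k\m C_k$, where
\begin{equation}
h_k=2\psi'+4q\psi''=\frac{6au_k}{1-u_k}+\frac{12a^2qu_k}{(1-u_k)^2}.
\end{equation}
On $\{q<t\}$ we have $h_k(1-u_k)^3\le6a(1+2L)u_k$.

Let $\nu_k$ be the probability measure obtained by deleting the $k$th factor from (\ref{eq:f}). Harg\'e's inequality gives $\E_{\nu_k}u_k\le\delta$. Since $(1-u)_+^3\ge1-3u$,
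\begin{equation}
\E_{f_{\m S}}h_k\le\frac{6a(1+2L)\,\E_{\nu_k}u_k}{\E_{\nu_k}(1-u_k)_+^3}\le\frac{6a(1+2L)\delta}{1-3\delta}.
\end{equation}

\emph{3) Summation.} The density $f_{\m S}$ is twice continuously differentiable, and its derivatives decay at a Gaussian rate. Its Hessian vanishes wherever $f_{\m S}=0$. The identity $\int\nabla^2f_{\m S}=0$ therefore gives $\m J_{\m S}=\E\,\nabla^2(-\ln f_{\m S})$. Using (\ref{eq:C}), $a\le\beta/2$ and (\ref{eq:delta}), we obtain
\begin{align}
\m J_{\m S}-(\m I-\m S)&\preceq\frac{3\rho(1+2L)\delta}{1-3\delta}\,\m I\nonumber\\
&\preceq\frac{\epsilon-3\rho\delta}{1-3\delta}\,\m I\preceq\epsilon\,\m I ,
\end{align}
where the last step uses $\rho\ge\epsilon$. This completes the proof.

\end{document}
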